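\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\bl}{\mathrm B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The rate of decay of fluctuations]{The rate of decay of fluctuations of ergodic averages\\ on groups of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N. Moriakov proved that, for actions of a group of polynomial growth, the probability that the ball averages of a nonnegative function cross an interval $(\alpha,\beta)$ at least $N$ times decays exponentially in $N$. We determine the best exponent up to an additive constant for wide intervals, and up to one logarithm for narrow ones: if the relative width is $\eps$, it lies between constant multiples of $\eps/\log(1/\eps)$ and of $\eps$. The estimate holds for a larger class of averaging sets, in which the logarithm is exactly right. We also show that the order $\eps$, which is the correct one for martingales and for one-sided averages on $\Z$, is not attained for squares in $\Z^2$. Thus the inequalities of Ivanov and Bishop do not extend to $\Z^2$, even with worse constants.
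\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha<\beta$. A real sequence $(a_n)$ has \textbf{$N$ downcrossings} of $(\alpha,\beta)$ if there are indices $n_1<\dots<n_{2N}$ with $a_{n_i}>\beta$ for odd $i$ and $a_{n_i}<\alpha$ for even $i$. We write $\calD^N_{(\alpha,\beta)}$ for the set of such sequences. A sequence with $N$ fluctuations in the sense of \cite{Mor} has $\lceil N/2\rceil$ downcrossings.

Given finite subsets $F_1\subseteq F_2\subseteq\dots$ of a group $\Gamma$ and a measure-preserving action of $\Gamma$ on a probability space $(X,\mu)$, put
\[
A_nf(x):=\frac1{|F_n|}\sum_{g\in F_n}f(gx).
\]
For $0<\alpha<\beta$ let
\[
P_N(\alpha,\beta):=\sup\mu\bigl(\{x:(A_nf(x))_{n\ge1}\in\calD^N_{(\alpha,\beta)}\}\bigr),
\]
the supremum being over all such actions and all measurable $f\ge0$. The \textbf{rate} and the \textbf{relative width} are
\[
\kappa(\alpha,\beta):=\liminf_{N\to\infty}\frac{-\log P_N(\alpha,\beta)}N,
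\qquad \eps:=\frac{\beta-\alpha}{\beta+\alpha}.
\]
Both depend on the interval only through $\beta/\alpha$, and $\log(\beta/\alpha)\sim2\eps$ as $\eps\to0$.

For $F_n=\{0,\dots,n-1\}\subset\Z$, Ivanov \cite{Iva} proved $P_N\le(\alpha/\beta)^N$, the exact analogue of Dubins' inequality for martingales \cite{Dub}. For symmetric intervals, Collet and Eckmann \cite{CE} obtained a lower bound on $\kappa$ which is exponentially small in $1/\eps$. Positivity of $\kappa$ was proved by Kalikow and Weiss \cite{KW} for cubes in $\Z^d$, and by Moriakov \cite{Mor} for balls in groups of polynomial growth. No rate is stated in \cite{Mor}; by our reading, its proof gives at best the order $\eps^2/\log^2(1/\eps)$, with a prefactor depending on the interval. The later exponential estimates of Gabor \cite{Gab} for amenable groups, and of Hong and Liu \cite{HL} for groups of polynomial growth, concern bounded functions, and also leave the dependence on the interval unspecified.

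Our first result gives this dependence.

\begin{thmA}
Let $\Gamma$ be an infinite group of polynomial growth, and let $F_n$ be the ball of radius $n$ in a word metric. There are $C,c>0$, depending only on $\Gamma$ and the generating set, such that for all $0<\alpha<\beta$ and $N\ge1$
\[
\Bigl(\frac\alpha\beta\Bigr)^N\le P_N(\alpha,\beta)\le
\min\Bigl\{\Bigl(\frac{C\alpha}\beta\Bigr)^N,\ C\exp\Bigl(-\frac{c\,\eps N}{\log(e/\eps)}\Bigr)\Bigr\}.
\]
\end{thmA}

So $\kappa=\log(\beta/\alpha)+O(1)$ always, and $\kappa=\eps^{1+o(1)}$ as $\eps\to0$. One would like to remove the logarithm and obtain Ivanov's inequality in the form $P_N\le C(\alpha/\beta)^{cN}$. Our second result is that this is false.

\begin{thmB}
Let $\Gamma=\Z^d$ with $d\ge2$, and $F_n=\{-n,\dots,n\}^d$. Then
\[
\kappa(\alpha,\beta)/\log(\beta/\alpha)\to0\quad\text{as }\beta/\alpha\to1.
\]
\end{thmB}

We prove Theorem A for all \emph{regular} sequences of sets, that is, sets comparable to balls and having small boundaries. For one regular sequence in $\Z$ the rate has exactly the order $\eps/\log(1/\eps)$ (Theorem \ref{t.log}), so in this class the result is sharp. For word balls we do not determine the exact order of $\kappa$ within the remaining logarithmic factor.

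The upper bounds come from a comparison with a reversed martingale, in place of the covering arguments of \cite{KW,Mor}. Comparisons with dyadic martingales are the basis of \cite{JRW,HL}, and domination of averages by random walks is used for maximal inequalities in \cite{HLW,CXZ}. Our martingale is an instance of Rota's construction \cite{Rot}. The gain comes from charging crossings to its local time at the middle of the interval, rather than to a square function.

Section \ref{s.prel} introduces regular sequences and the martingale. Section \ref{s.upper} contains the upper bounds. The lower bound in Theorem A, Theorem \ref{t.log} and Theorem B are proved in Section \ref{s.lower}.

\section{Preliminaries}\label{s.prel}

\subsection{Groups of Polynomial Growth}
Fix a group $\Gamma$ of polynomial growth with a finite symmetric generating set. Let $\|\cdot\|$ be the word norm, $\bl(r):=\{g:\|g\|\le r\}$ and $V(r):=|\bl(r)|$. By \cite{Gro} and \cite{Bas}, $V(n)$ is comparable to a power of $n$. Hence there is $D\ge1$ with
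\begin{equation}\label{e.doub}
V(2r)\le DV(r)\qquad(r\ge0).
\end{equation}
For a finite set $F\subseteq\Gamma$ and an integer $t\ge0$ put
\[
F^{+t}:=\bl(t)F,\qquad F^{-t}:=\{g:\bl(t)g\subseteq F\},\qquad\partial_tF:=F^{+t}\setminus F^{-t}.
\]
Thus $g\in\partial_tF$ exactly when $\bl(t)g$ meets both $F$ and its complement. In particular, the boundary of a union or difference of sets lies in the union of their boundaries.

We call an increasing sequence $(F_n)$ \textbf{regular} if there are $K\ge1$, $\theta>0$ and nondecreasing numbers $\rho_n\ge1$ such that
\begin{equation}\label{e.reg}
\bl(\rho_n/K)\subseteq F_n\subseteq\bl(\rho_n),\qquad
|\partial_tF_n|\le K(t/\rho_n)^\theta|F_n|\quad(0\le t\le\rho_n).
\end{equation}
The following fact is known, see \cite{Tes}. We recall the argument.

\begin{lemma}\label{l.balls}
The sequence $(\bl(n))_{n\ge1}$ is regular.
\end{lemma}
\begin{proof}
Put $b(t):=V(n)-V(n-t)$ and suppose $1\le t\le n/4$. Choose a maximal subset $Z$ of the sphere of radius $n-2t$ such that $\|z'z^{-1}\|>2t$ for distinct $z,z'\in Z$. The sets $\bl(t)z$, $z\in Z$, are disjoint and lie in $\bl(n-t)\setminus\bl(n-4t)$. The sets $\bl(4t)z$ cover $\bl(n)\setminus\bl(n-t)$. Hence $b(t)\le D^2(b(4t)-b(t))$, that is, $b(t)\le4^{-\theta}b(4t)$ with $4^\theta:=1+D^{-2}$. Iterating gives $b(t)\le(4t/n)^\theta V(n)$ for $1\le t\le n$. Since $\partial_t\bl(n)\subseteq\bl(n+t)\setminus\bl(n-t)$, this and \eqref{e.doub} give \eqref{e.reg} with $\rho_n=n$.
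\end{proof}

\subsection{Averages and a Reversed Martingale}\label{ss.mart}
Let $\Gamma$ act on $(X,\mu)$ and let $f\ge0$ be bounded. Choose $x$ with law $\mu$ and $g_k$ uniform in $\bl(4^k)$ for $k\ge0$, all independently. Put
\[
X_{-1}:=x,\qquad X_k:=(g_0\cdots g_k)^{-1}x,\qquad\calG_k:=\sigma(X_k,g_{k+1},g_{k+2},\dots).
\]
The $\sigma$-algebras $\calG_k$ decrease. Since $\mu$ is invariant, $X_k$ is independent of the whole sequence $(g_i)$. So $(g_0,\dots,g_k)$ is independent of $\calG_k$, and
\[
M_k:=\E[f(x)\mid\calG_k]=u_k(X_k),\qquad\text{where }u_k(y):=\E f(g_0\cdots g_ky),\quad u_{-1}:=f.
\]
Note that $\|g_0\cdots g_k\|\le t_k:=(4^{k+1}-1)/3$. The events
\[
E_k:=\{\|g_k\|\le4^{k-2}\}\qquad(k\ge2)
\]
are independent of each other and of $x$, and $\Pb(E_k)\ge D^{-4}$.

\begin{lemma}\label{l.comp}
\textup{(a)} Let $-1\le j<k$, $k\ge2$, and let $h\ge0$ be measurable. On $E_k$,
\[
\E[h(X_j)\mid\calG_k]\ge\frac1{V(4^k)}\sum_{g\in\bl(2\cdot4^{k-2})}h(gx).
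\]
\textup{(b)} For $k\ge0$ we have $M_k\le V(4^k)^{-1}\sum_{g\in\bl(3\cdot4^k)}f(gx)$.

\noindent\textup{(c)} For finite $U\subseteq\Gamma$, $j\ge-1$ and $t=t_j$,
\[
\sum_{g\in U^{-t}}u_j(gx)\le\sum_{g\in U}f(gx)\le\sum_{g\in U^{+t}}u_j(gx).
\]
\end{lemma}
\begin{proof}
We have $\E[h(X_j)\mid\calG_k]=\sum_gw(g)h(gX_k)$, where $w$ is the law of $g_{j+1}\cdots g_k$. Conditioning on all factors but the last shows that $w\le1/V(4^k)$, with equality on $\bl(\frac23\,4^k)$. Now $gx=gg_0\cdots g_kX_k$. If $\|g\|\le2\cdot4^{k-2}$, then on $E_k$
\[
\|gg_0\cdots g_k\|\le\bigl(\tfrac2{16}+\tfrac13+\tfrac1{16}\bigr)4^k\le\tfrac23\,4^k.
\]
This proves (a). For (b) take $j=-1$, $h=f$, and use that $w$ is supported in $\bl(t_k)$ and $2t_k\le3\cdot4^k$. For (c) note that $vU^{-t}\subseteq U\subseteq vU^{+t}$ for all $v\in\bl(t)$, and average over $v=g_0\cdots g_j$.
\end{proof}

\subsection{Two Martingale Inequalities}
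Dubins' inequality \cite{Dub} says that, for $0<a<b$, a nonnegative martingale passes $N$ times from a value at most $a$ to a value at least $b$ with probability at most $(a/b)^N$. Reading finite stretches of $(M_k)$ backwards, we obtain
\begin{equation}\label{e.dub}
\Pb\bigl((M_k)_{k\ge0}\in\calD^N_{(a,b)}\bigr)\le(a/b)^N.
\end{equation}

Next fix an integer $m\ge1$. For $k\ge0$ put $j(k):=\max(k-m,-1)$ and
\[
a_k:=\E[(M_{j(k)}-1)^+\mid\calG_k],\quad b_k:=\E[(M_{j(k)}-1)^-\mid\calG_k],\quad\ell_k:=\min(a_k,b_k).
\]
Then $M_k-1=a_k-b_k$. The sum $Z:=\sum_k\ell_k$ plays the role of a local time at level $1$. We estimate it by the standard energy argument, as in \cite{Gar}.

\begin{lemma}\label{l.energy}
$\E\exp(Z/(2m))\le2$.
\end{lemma}
\begin{proof}
Let $\phi(s):=\min(s,1)=1-(s-1)^-$. Then
\[
\phi(M_k)-\E[\phi(M_{j(k)})\mid\calG_k]=b_k-(b_k-a_k)^+=\ell_k.
\]
Since $0\le\phi\le1$ on $[0,\infty)$, telescoping gives
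\[
\E\Bigl[\sum_{i=0}^k\ell_i\Bigm|\calG_k\Bigr]=\E\Bigl[\sum_{i=0}^k\bigl(\phi(M_i)-\phi(M_{j(i)})\bigr)\Bigm|\calG_k\Bigr]\le m.
\]
We have $Z^s\le s!\sum_{k_1\ge\dots\ge k_s}\ell_{k_1}\cdots\ell_{k_s}$. The first $s-1$ factors are $\calG_{k_{s-1}}$-measurable, so we may sum out $k_s$, then $k_{s-1}$, and so on. This yields $\E Z^s\le s!\,m^s$, and the lemma follows.
\end{proof}

\section{Fluctuations of Averages of Nonnegative Functions}\label{s.upper}

By Lemma \ref{l.balls}, the next theorem contains the upper bounds of Theorem A.

\begin{thm}\label{t.upper}
Let $(F_n)$ be a regular sequence in a group of polynomial growth. There are $C,c>0$, depending only on $D,K,\theta$, such that for all $0<\alpha<\beta$ and $N\ge1$
\begin{align}
P_N(\alpha,\beta)&\le(C\alpha/\beta)^N,\label{e.wide}\\
P_N(\alpha,\beta)&\le C\exp\bigl(-c\,\eps N/\log(e/\eps)\bigr).\label{e.narrow}
\end{align}
\end{thm}

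\begin{rem}
It suffices to treat bounded $f$. Indeed, having $N$ downcrossings is witnessed by finitely many strict inequalities, and these persist for $\min(f,s)$ when $s$ is large.
\end{rem}

We use the notation of Section \ref{ss.mart}. Let $\Omega\subseteq X$ be the set of points with $N$ downcrossings. For $x\in\Omega$ let $n_1<\dots<n_{2N}$ be the lexicographically first witnessing indices. Let $k_i$ be the least integer $k\ge2$ with $\rho_{n_i}\le4^{k-2}$. The $k_i$ depend only on $x$ and are nondecreasing. By \eqref{e.doub} and \eqref{e.reg} there is $c_0=c_0(D,K)\in(0,1]$ such that
\begin{equation}\label{e.scale}
16\rho_{n_i}\le4^{k_i}<64\rho_{n_i},\qquad|F_{n_i}|\ge c_0V(4^{k_i}).
\end{equation}

\begin{proof}[Proof of \eqref{e.wide}]
We may assume that $\beta/\alpha$ exceeds any given constant depending on $D$ and $K$. For odd $i$, Lemma \ref{l.comp}(a) gives $M_{k_i}>c_0\beta$ on $E_{k_i}$.

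Let $i$ be even. As $f\ge0$, we have $|F_{n_i}|>(\beta/\alpha)|F_{n_{i-1}}|$. For large $\beta/\alpha$ this forces $\rho_{n_i}\ge768K\rho_{n_{i-1}}$, by \eqref{e.doub} and \eqref{e.reg}. Let $l_i$ be the largest integer with $3\cdot4^{l_i}\le\rho_{n_i}/K$. Then \eqref{e.scale} gives $k_{i-1}<l_i<k_i$. By Lemma \ref{l.comp}(b),
\[
M_{l_i}<\alpha\,\frac{V(12K\,4^{l_i})}{V(4^{l_i})}\le C_0\alpha,\qquad C_0=C_0(D,K).
\]
So $(M_k)$ has $N$ downcrossings of $(C_0\alpha,c_0\beta)$ whenever $x\in\Omega$ and $E_{k_i}$ occurs for all odd $i$. By \eqref{e.dub},
\[
D^{-4N}\mu(\Omega)\le\Bigl(\frac{C_0\alpha}{c_0\beta}\Bigr)^N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{e.narrow}]
After rescaling $f$ we have $\alpha=1-\eps$ and $\beta=1+\eps$. Put $\eta:=c_0\eps/2$, and let $m\ge4$ be the least integer with $2K4^{(4-m)\theta}\le\eta$. Then $m=O(\log(e/\eps))$.

\smallskip\noindent\textbf{One scale.} Fix $x\in\Omega$ and $k\ge2$. The indices $i$ with $k_i=k$ form a block of consecutive integers. Suppose that $p_k$ of them are odd and $q_k$ are even. We claim that
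\begin{equation}\label{e.one}
a_k\ge\eta p_k\quad\text{and}\quad b_k\ge\eta q_k\qquad\text{on }E_k.
\end{equation}
Put $U_i:=F_{n_i}$ for the first index of the block and $U_i:=F_{n_i}\setminus F_{n_{i-1}}$ for the others. These sets are disjoint. By \eqref{e.scale}, the sum of $f(gx)-1$ over $g\in U_i$ is at least $2\eta V(4^k)$ for odd $i$, and at most $-2\eta V(4^k)$ for even $i$. Let $U$ and $W$ be the unions of the $U_i$ over odd and even $i$ respectively.

Let $j:=j(k)$ and $t:=t_j$. For $i$ in the block, $t/\rho_{n_i}\le4^{4-m}\le1$, so $|\partial_tF_{n_i}|\le\frac\eta2V(4^k)$. Hence $|\partial_tU|\le\eta p_kV(4^k)$ and $|\partial_tW|\le\eta q_kV(4^k)$. Lemma \ref{l.comp}(c) gives
\begin{align*}
\sum_{g\in U^{+t}}(u_j(gx)-1)&\ge\sum_{g\in U}(f(gx)-1)-|\partial_tU|\ge\eta p_kV(4^k),\\
\sum_{g\in W^{-t}}(u_j(gx)-1)&\le\sum_{g\in W}(f(gx)-1)+|\partial_tW|\le-\eta q_kV(4^k).
\end{align*}
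Both $U^{+t}$ and $W^{-t}$ lie in $\bl(2\cdot4^{k-2})$. So \eqref{e.one} follows from Lemma \ref{l.comp}(a) with $h=(u_j-1)^\pm$.

\smallskip\noindent\textbf{All scales.} Call an odd index $i$ \textbf{detected} if $E_{k_i}\cap E_{k_{i+1}}$ occurs, and let $N'$ be the number of detected indices. Let $Q$ be the number of downcrossings of $(1-\eta/2,1+\eta/2)$ by $(M_k)$. We claim that
\begin{equation}\label{e.count}
N'\le5Z/\eta+Q.
\end{equation}
By \eqref{e.one}, at most $\ell_k/\eta$ detected indices have $k_i=k_{i+1}=k$. Summing over $k$ accounts for at most $Z/\eta$ indices.

Now consider detected indices with $k_i<k_{i+1}$. Each $k$ occurs in at most two of the pairs $(k_i,k_{i+1})$. So at most $4Z/\eta$ of these indices have $\max(\ell_{k_i},\ell_{k_{i+1}})\ge\eta/2$. For each remaining one, \eqref{e.one} gives $a_{k_i}\ge\eta$, whence $b_{k_i}=\ell_{k_i}<\eta/2$ and $M_{k_i}>1+\eta/2$. In the same way $M_{k_{i+1}}<1-\eta/2$. The remaining indices therefore give successive downcrossings of $(M_k)$, which proves \eqref{e.count}.

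Put $p:=D^{-8}$. Given $x\in\Omega$, we have $N'\le N$ and $\E[N'\mid x]\ge pN$. So $N'\ge pN/2$ with conditional probability at least $p/2$. By \eqref{e.count}, Lemma \ref{l.energy} and \eqref{e.dub},
\[
\frac p2\,\mu(\Omega)\le\Pb\Bigl(Z\ge\frac{\eta pN}{20}\Bigr)+\Pb\Bigl(Q\ge\frac{pN}4\Bigr)
\le2e^{-\eta pN/(40m)}+e^{-\eta pN/4}.\qedhere
\]
\end{proof}

\section{Sharpness of the Estimates}\label{s.lower}

Throughout this section $(F_n)$ is regular and $|F_n|\to\infty$.

\subsection{Slowly Varying Functions}

\begin{lemma}\label{l.slow}
Given a finitely supported law on $\R$, a finite set $F\subset\Gamma$ and $\delta>0$, there are an action and a function $\zeta$ with this law such that:
\begin{itemize}
\item[(a)] with probability at least $1-\delta$, $\zeta(gx)=\zeta(x)$ for all $g\in F$;
\item[(b)] there is $C_\zeta$ such that, for all $n$ and all $w:\Gamma\to[-1,1]$,
\[
\int\Bigl|\frac1{|F_n|}\sum_{g\in F_n}w(g)\bigl(\zeta(gx)-\E\zeta\bigr)\Bigr|^2d\mu(x)\le\frac{C_\zeta}{|F_n|}.
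\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Gamma$ act by $(gx)(h)=x(hg)$ on $\R^\Gamma$ with the standard Gaussian product measure. The variable $Y(x):=V(L)^{-1/2}\sum_{h\in\bl(L)}x(h)$ is standard Gaussian. Let $\zeta$ be a step function of $Y$ with the required law, the step function not depending on $L$. The variance of $Y(gx)-Y(x)$ is $|\bl(L)g\,\triangle\,\bl(L)|/V(L)$, which tends to $0$ by Lemma \ref{l.balls}. So (a) holds for large $L$. Assertion (b) holds because $\zeta(gx)$ and $\zeta(g'x)$ are independent when $\|g'g^{-1}\|>2L$.
\end{proof}

The next proposition completes the proof of Theorem A.

\begin{prop}
$P_N(\alpha,\beta)\ge(\alpha/\beta)^N$.
\end{prop}
\begin{proof}
Let $s$ finitely supported laws on $[0,\infty)$ of mean $1$ be given, and let $\delta>0$. We claim that there are an action, independent functions $\zeta_1,\dots,\zeta_s$ with these laws, and indices $n_0>\dots>n_s$ with the following properties. The product $h:=\zeta_1\cdots\zeta_s$ satisfies $A_nh\to1$ in $L^2$, and with probability at least $1-\delta$
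\[
|A_{n_i}h-\zeta_1\cdots\zeta_i|<\delta\qquad(0\le i\le s).
\]
This is trivial for $s=0$. For the induction step, construct $h'=\zeta_2\cdots\zeta_s$ and $n_1>\dots>n_s$ with a much smaller $\delta$. Take the product with an action carrying a function $\zeta_1$ from Lemma \ref{l.slow}, for $F=F_{n_1}$. Part (a) gives the inequalities for $i\ge1$. Part (b) gives $A_nh-A_nh'\to0$ in $L^2$, so any large $n_0$ will do.

Now let $0<\alpha'<\alpha$, $\beta'>\beta$, $\lambda:=\alpha'/\beta'$ and $s=2N-1$. For odd $i$ let $\zeta_i=1/\lambda$ with probability $\lambda$, and $\zeta_i=0$ otherwise. For even $i$ let $\zeta_i=\lambda$ with probability $1-\delta$, the other value being chosen to give mean $1$. With probability at least $\lambda^N(1-\delta)^N$, the products $\alpha'\zeta_1\cdots\zeta_i$, $0\le i\le s$, are $\alpha',\beta',\dots,\alpha',\beta'$. Taking $f=\alpha'h$ shows that $P_N\ge\lambda^N(1-\delta)^N-\delta$ for small $\delta$. Let $\delta\to0$ and then $\lambda\to\alpha/\beta$.
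\end{proof}

To bound the rate from above, it is enough to produce many crossings with a fixed probability.

\begin{lemma}\label{l.concat}
Let $\eps,p\in(0,1)$ and let $H\ge1$ be an integer. Suppose that for every $n_0$ there are an action and a function $\varphi$ with $|\varphi|\le\frac12$ such that $(A_n\varphi)_{n\ge n_0}\in\calD^H_{(-2\eps,2\eps)}$ with probability at least $p$. Then
\[
\kappa(1-\eps,1+\eps)\le H^{-1}\log(5/p).
\]
\end{lemma}
\begin{proof}
We construct, by induction on $s$, a function $\psi$ with $|\psi|\le1$ and an index $n_1$ such that $(A_n\psi)_{n\le n_1}\in\calD^{sH}_{(-\eps,\eps)}$ with probability $q\ge(p/5)^s$. The lemma follows by taking $f=1+\psi$. For $s=0$ take $\psi=0$.

Given $\psi$ and $n_1$, use Lemma \ref{l.slow} to find $\zeta$ with values $1,-1,0$ of probabilities $\frac14,\frac14,\frac12$, such that $\zeta=1$ on all of $F_{n_1}x$ with probability at least $0.24$. Take $\varphi$ for a large $n_0>n_1$. On the product of the three actions put
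\[
\psi':=\zeta\psi+2(1-|\zeta|)\varphi.
\]
Then $|\psi'|\le1$. With probability at least $0.24\,pq$, the averages of $\psi'$ have $sH$ downcrossings of $(-\eps,\eps)$ up to time $n_1$, and those of $\varphi$ have $H$ downcrossings of $(-2\eps,2\eps)$ from time $n_0$ on.

We have $\psi'-\varphi=\zeta\psi+(1-2|\zeta|)\varphi$. Both $\zeta$ and $1-2|\zeta|$ have mean zero, and the proof of Lemma \ref{l.slow}(b) applies to both. Condition on the coordinates carrying $\psi$ and $\varphi$. This fixes the $2H$ indices witnessing the downcrossings of $\varphi$. By Chebyshev's inequality, the probability that $|A_n\psi'-A_n\varphi|\ge\eps$ at one of them is $O(H\eps^{-2}|F_{n_0}|^{-1})$, with a constant depending only on $\zeta$.

So for large $n_0$ the averages of $\psi'$ have $(s+1)H$ downcrossings of $(-\eps,\eps)$ with probability greater than $pq/5$. The same is then true of a long enough initial segment.
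\end{proof}

\subsection{A Regular Sequence Requiring the Logarithm}

\begin{thm}\label{t.log}
There is a regular sequence in $\Z$ for which $\kappa(1-\eps,1+\eps)$ is comparable to $\eps/\log(1/\eps)$ as $\eps\to0$.
\end{thm}
\begin{proof}
Let $\delta$ be a small negative power of $2$ and let $q$ be a positive multiple of $4$. Let $w$ be the $2q$-periodic function equal to $1$ on $[0,q)$ and to $-1$ on $[q,2q)$. Put $r_l:=q\delta^{-3/2}(1+\delta)^l$ and $L:=\lfloor\log(1/\delta)/(2\delta)\rfloor$. Consider the increasing block of sets
\[
F^{(l)}:=\{y:|y|\le r_l\}\cup\{y:|y|\le r_{l+1},\ w(y)=(-1)^l\}\qquad(0\le l\le L).
\]
With $\rho:=r_{l+1}$ we have $\delta^2\rho\le2q$. The set $F^{(l)}$ consists of $O(\delta\rho/q)$ intervals, so for $t\le\rho$
\[
|\partial_tF^{(l)}|=O\bigl(\min(t\delta\rho/q,\ \delta\rho+t)\bigr)=O(\sqrt{t\rho}).
\]
Here the first bound is used for $t\le q$ and the second for $t>q$. Concatenate such blocks, using every small $\delta$ infinitely often and letting $q$ grow so fast that the sets and radii increase. The result is a regular sequence with $\theta=\frac12$.

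Let $\Z$ act by translation on $\Z/2q\Z$, and put $\varphi:=w/2$. Let $0\le x<q/4$, an event of probability $\frac18$. The sum of $(-1)^l\varphi(x+y)$ over a maximal interval on which $w(y)=(-1)^l$ is at least $q/4$. The sum over any interval is $O(q)$. Hence for small $\delta$
\[
\frac{(-1)^l}{|F^{(l)}|}\sum_{y\in F^{(l)}}\varphi(x+y)\ge\frac{\delta r_l/4-O(q)}{3r_l}>\frac\delta{20}.
\]
Given a small $\eps$, choose $\delta$ with $\delta/80<\eps\le\delta/40$. Lemma \ref{l.concat} with $H=\lfloor L/2\rfloor$ gives $\kappa=O(\eps/\log(1/\eps))$. The opposite bound is \eqref{e.narrow}.
\end{proof}

\subsection{Squares in $\Z^2$}
Now let $F_n=\{-n,\dots,n\}^2$.

\begin{prop}\label{p.sq}
For every $H>0$ there is $\eps_0>0$ with the following property. For all $0<\eps<\eps_0$ and all $n_0$ there are an action of $\Z^2$ and a function $\varphi$ with $|\varphi|\le\frac12$ such that, with probability at least $10^{-5}$, the sequence $(A_n\varphi)_{n\ge n_0}$ has at least $H/\eps$ downcrossings of $(-2\eps,2\eps)$.
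\end{prop}

Together with Lemma \ref{l.concat}, this proves Theorem B for $d=2$. For $d>2$, let $\Z^d$ act through its first two coordinates.

\begin{rem}
For one-sided averages on $\Z$ and $|\varphi|\le1$, Bishop's inequality \cite{Bis} bounds the expected number of crossings of $(-2\eps,2\eps)$ by $O(1/\eps)$. By Proposition \ref{p.sq}, no such bound holds for squares.
\end{rem}

Here is the idea. The function $\varphi$ is a divergence, so its integral over a square is a sum of four terms, one for each side. The right side reads a periodic profile $G$, made of zigzags superimposed on zigzags. At the $j$-th scale, auxiliary functions $a$ and $b$ subtract from $G$ the straight line around which the $j$-th zigzag oscillates, so that this zigzag produces crossings. Horizontal and vertical sides average over different variables. This lets us make a correction visible in a prescribed range of scales only: at larger scales it averages out, and at smaller ones the contributions of the four sides cancel.

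\begin{proof}[Proof of Proposition \ref{p.sq}]
Let $L$ be a large integer, $h_L:=\sum_{i\le L}1/i$ and $\tau:=10^{-6}$. For $1\le n\le L$ put
\[
s_n:=\frac{\tau}{(L+1-n)\sqrt{h_L}},\qquad v_n:=s_1^2+\dots+s_n^2.
\]
Then
\begin{equation}\label{e.budget}
\sum_nv_n=\sum_n(L+1-n)s_n^2=\tau^2,\qquad\sum_ns_n=\tau\sqrt{h_L}.
\end{equation}

Let $\T=\R/\Z$, and let $x=(x_1,x_2)$ be uniform in $\T^2$. We shall define step functions of $x_1$ or of $x_2$, one after another. At every moment each of the two circles is partitioned into finitely many intervals, called \textbf{atoms}, on which the functions defined so far are constant.

To \textbf{insert} a function with a given finitely supported law, cut the atoms of the relevant circle into short intervals, called \textbf{cells}. Then cut every cell in the proportions of the law, and give the function the corresponding values on the pieces. These pieces are the new atoms. The function has the given law on every cell, so it is independent of all earlier ones. The cells may be as short as we wish.

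\smallskip\noindent\textbf{Step 1: the construction.}
Let $I:=[\frac1{16},\frac18]$. We build continuous piecewise affine functions $G_0=0,G_1,\dots,G_L$ on $\T$, vanishing outside $I$, in $L$ generations.

In generation $n$, list the maximal subintervals of $I$ on which $G_{n-1}$ is affine with slope of modulus at most $2\sqrt{v_n}$, in nondecreasing order of slope. Let $q_n$ be their number. Each listed interval gives one \textbf{stage}, and the stages are numbered $j=1,2,\dots$ consecutively through all generations. On the interval $I_j$ of stage $j$ write $G_{n-1}(t)=c_jt+d_j$.

Put $z_j:=-(c_j,d_j)$. Let $\Delta_j:=z_j$ for the first stage of the generation, and $\Delta_j:=z_j-z_{j-1}$ for the others. Let $\Delta_j'$ be the first coordinate of $\Delta_j$. Because of the ordering, $\sum|\Delta_j'|\le6\sqrt{v_n}$ over the generation. So the numbers
\[
p_j:=\frac1{200}\Bigl(\frac{|\Delta_j'|}{6\sqrt{v_n}}+\frac1{q_n}\Bigr)
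\]
have sum at most $\frac1{100}$ over the generation. At stage $j$ we do two things.

\begin{itemize}
\item[(i)] Insert a function $\zeta_j(x_2)$ of mean zero, equal to $1$ with probability $1-p_j$ and to $-(1-p_j)/p_j$ otherwise. Put $Y_j:=\zeta_j\Delta_j$ if $\zeta_i=1$ at all earlier stages $i$ of this generation, and $Y_j:=0$ otherwise.
\item[(ii)] Add to $G_{n-1}$ on $I_j$ a triangle wave of mean zero with slopes $\pm s_n$ and $\nu_j$ full periods, starting upwards from $0$. Its extreme values are $\pm20R_j$, where
\[
R_j:=\frac{s_n|I_j|}{80\nu_j}.
\]
Take $\nu_j$ so large that $R_j\le R_{j-1}/100$ (with $R_0:=1$), and that with probability at least $0.99$ the square $x+[-2R_j,2R_j]^2$ lies in a product of two current atoms.
\end{itemize}

After the last stage of the generation we have obtained $G_n$. We put $S_n:=\sum Y_j$, summed over the generation. We then insert a function $\xi_n(x_1)$ with values $1,-1,0$ of probabilities $\frac14,\frac14,\frac12$. Finally we set $G:=G_L$ and
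\begin{equation}\label{e.ab}
(a,b):=\sum_{n=1}^L\chi_n(x)\,\xi_n(x_1)\,S_n(x_2).
\end{equation}
Here $\chi_n$ is the indicator of the event that all partial sums of \eqref{e.ab} with fewer than $n$ terms have first coordinate of modulus at most $\frac1{20}$. It depends only on generations before $n$.

The cells are taken short enough for the following three conditions.
\begin{itemize}
\item[(C1)] For a stage $j$ of generation $n$, the mean of $\chi_nY_j$ over every vertical segment of length at least $2R_{j-1}$ has norm at most $2^{-j-1}R_{j-1}$.
\item[(C2)] If $j$ is the last stage of generation $n$, the mean of $\chi_n\xi_nS_n$ over every horizontal segment of length at least $2R_j$ has norm at most $2^{-n-1}R_j$.
\item[(C3)] For each stage $j$ of generation $n$, and $(x,r)$ uniform in $\T^2\times[R_j,2R_j]$, we have $\xi_n(x_1+r)=1$ and $\xi_n(x_1-r)=0$ with probability at least $\frac18-\frac1{100}$.
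\end{itemize}
We arrange (C1) when inserting $\zeta_j$, and (C2), (C3) when inserting $\xi_n$. In (C1) and (C2), the function has a bound that is already known, and its integral along the segment over each full cell is zero. So only the two end cells contribute. For (C3), the law of $(x_1+r,x_1-r)$ is absolutely continuous, and the indicators of $\{\xi_n=1\}$ and $\{\xi_n=0\}$ tend weak-$*$ to $\frac14$ and $\frac12$ as the cells shrink.

\smallskip\noindent\textbf{Step 2: properties of $G$.}
For $t$ uniform in $I$, the slopes $G_n'(t)$ form a martingale with increments bounded by $s_n$. By Chebyshev's inequality, the intervals listed in any generation fill at least $\frac34$ of $I$; in particular $q_n\ge1$. By \eqref{e.budget},
\[
\Lambda:=\sum_j\nu_jR_j\ge\frac34\cdot\frac{|I|}{80}\,\tau\sqrt{h_L}.
\]
Fix $L$ so large that $\Lambda\ge160H$. We also have $|G'|\le\max_n(2\sqrt{v_n}+s_n)\le3\tau$. Since $\sum_{i>j}20R_i\le R_j$,
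\begin{equation}\label{e.wave}
\text{on $I_j$, the function $G(t)-c_jt-d_j$ is within $R_j$ of the $j$-th wave.}
\end{equation}

\smallskip\noindent\textbf{Step 3: properties of $a$ and $b$.}
Since $|\Delta_j'|/p_j\le1200\sqrt{v_n}$, the first coordinate of $S_n$ has modulus at most $1202\sqrt{v_n}$. Hence $|a|\le\frac1{20}+1202\tau<\frac1{10}$. The partial sums of \eqref{e.ab} form a martingale. So Kolmogorov's maximal inequality and \eqref{e.budget} give
\[
\Pb(\chi_n=0)\le400\cdot1202^2\tau^2<\tfrac1{100}.
\]

Write $a_\rightarrow,a_\leftarrow,a_\uparrow,a_\downarrow$ for the means of $a$ over the right, left, top and bottom sides of $x+[-r,r]^2$, and likewise for $b$. Call $(x,r)\in\T^2\times[R_j,2R_j]$ \textbf{$j$-good} if there is $A\in\R$ such that
\begin{equation}\label{e.good}
\begin{gathered}
|a_\rightarrow-A+c_j|,\ |a_\leftarrow-A|,\ |a_\uparrow-A|,\ |a_\downarrow-A|\le R_j,\\
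|b_\rightarrow-b_\leftarrow+d_j|\le2R_j.
\end{gathered}
\end{equation}
Let $j$ belong to generation $n$. With probability at least $\frac18-\frac4{100}$, all of the following hold: the event in (C3); the event in (ii); $\chi_n(x)=1$; and $\zeta_i(x_2)=1$ at all stages $i\le j$ of generation $n$.

In that case the first $n-1$ terms of \eqref{e.ab} have a constant sum $(A,B)$ on the square. Also, throughout the square $\chi_n=1$, and the $Y_i$ of generation $n$ with $i\le j$ add up to $z_j$. The functions $\xi$ are constant on vertical sides, so by (C1) all stages after $j$ contribute at most $R_j/2$ to the mean over such a side. The means of $(a,b)$ over the right and left sides are thus within $R_j/2$ of $(A,B)+z_j$ and $(A,B)$ respectively. By (C2), the generations from $n$ on contribute at most $R_j/2$ to the mean over a horizontal side. So \eqref{e.good} holds with half the stated tolerances.

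Now replace $a$ and $b$ by their convolutions with a smooth probability density of very small support. This preserves $|a|\le\frac1{10}$, and it changes the side means arbitrarily little in $L^1(dx\,dr)$. We may therefore assume that $a$ and $b$ are smooth and that, for every $j$, a proportion at least $\frac1{20}$ of $\T^2\times[R_j,2R_j]$ is $j$-good.

Let $m_j(x)$ be the measure of the set of $r$ for which $(x,r)$ is $j$-good. Then $\sum_j\nu_jm_j$ is at most $\Lambda$ and has mean at least $\Lambda/20$. Hence
\begin{equation}\label{e.many}
\sum_j\nu_jm_j(x)\ge\Lambda/40\ge4H\qquad\text{with probability at least }\tfrac1{40}.
\end{equation}
None of the objects constructed so far depends on $\eps$.

\smallskip\noindent\textbf{Step 4: an action of $\R^2$.}
Let $W$ be the $1$-periodic function with $W(t)=t$ on $[-\frac14,\frac14]$ and $W(t)=\frac12-t$ on $[\frac14,\frac34]$. Let $y\in\R^2$ act on $\T^2\times\T^2$ by $(x,\omega)\mapsto(x+y,\omega+y/\eps)$. Using right derivatives at corners, define
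\begin{align*}
\varphi(x,\omega):={}&G'(\omega_1)+a(x)\bigl(W'(\omega_1)-W'(\omega_2)\bigr)\\
&+\eps\bigl(W(\omega_1)\partial_1a(x)+\partial_1b(x)-W(\omega_2)\partial_2a(x)\bigr).
\end{align*}
For small $\eps$ we have $|\varphi|\le3\tau+\frac15+O(\eps)\le\frac12$. Along each orbit, $\varphi$ is $\eps$ times the divergence of the Lipschitz vector field
\[
\bigl(G(\omega_1)+a(x)W(\omega_1)+b(x),\ -a(x)W(\omega_2)\bigr).
\]
So the mean of $\varphi$ over the orbit piece $y\in[-r,r]^2$ equals $\eps\Psi(r)/(2r)$, where, with $u:=r/\eps$,
\begin{align*}
\Psi(r)={}&G(\omega_1+u)-G(\omega_1-u)+b_\rightarrow-b_\leftarrow\\
&+a_\rightarrow W(\omega_1+u)-a_\leftarrow W(\omega_1-u)-a_\uparrow W(\omega_2+u)+a_\downarrow W(\omega_2-u).
\end{align*}

Suppose that $|\omega_1|,|\omega_2|\le\frac1{32}$, an event of probability $\frac1{256}$ independent of $x$. Suppose also that $\omega_1+u\equiv t\in I$ modulo $1$. Then $u\in[\frac1{32},\frac5{32}]$ modulo $1$. Hence $G(\omega_1-u)=0$, and all four arguments of $W$ lie in $[-\frac14,\frac14]$ modulo $1$. It follows that
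\[
W(\omega_1+u)-W(\omega_1-u)-W(\omega_2+u)+W(\omega_2-u)=0.
\]
This identity removes the constant $A$ in \eqref{e.good}. The side means are Lipschitz in $r$, uniformly in $x$, and $|W|\le\frac14$. So for small $\eps$, if $(x,r_0)$ is $j$-good, $r\in[r_0,r_0+2\eps]$ and $t\in I$, then
\[
|\Psi(r)-(G(t)-c_jt-d_j)|\le4R_j.
\]

As $r$ runs through $[r_0,r_0+2\eps]$, the point $t$ traverses all of $I_j$ at least once. By \eqref{e.wave}, $\Psi$ then passes $\nu_j$ times from a value at least $15R_j$ to a value at most $-15R_j$. For small $\eps$ we have $r\le3R_j$, so the means of $\varphi$ make $\nu_j$ downcrossings of $(-2\eps,2\eps)$.

A maximal set of $j$-good radii with mutual distances greater than $2\eps$ has at least $m_j(x)/(4\eps)$ elements. The ranges $[R_j,3R_j]$ are disjoint. So by \eqref{e.many} there are at least $H/\eps$ downcrossings in all, with probability at least $\frac1{40\cdot256}>10^{-5}$.

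\smallskip\noindent\textbf{Step 5: passage to $\Z^2$.}
Let $g\in\Z^2$ act as $\delta g\in\R^2$. On a bounded piece of an orbit, $\varphi$ is bounded and is continuous off finitely many lines. So for every $r>0$ and every point, the Riemann sums $A_{\lfloor r/\delta\rfloor}\varphi$ tend to the mean over $[-r,r]^2$ as $\delta\to0$. At each point considered in Step 4, the downcrossings are witnessed by finitely many strict inequalities at positive radii. They therefore persist, at indices beyond $n_0$, for all small $\delta$. Fatou's lemma gives a single $\delta$ for which this happens with probability at least $10^{-5}$.
\end{proof}

\end{document}
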